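\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ba{{\mathbf a}}
\def\fb{{\mathfrak b}}
\def\cD{{\mathcal D}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Numbers with the same digits]{Exponents of approximation of real and
$p$-adic numbers with the same digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_m)_{m\ge1}$ be a sequence of $0$'s and $1$'s. It defines a real number
$\sum a_m b^{-m}$ for every integer $b\ge2$ and, for every prime $p$, a $p$-adic
number $\sum a_m p^m$ and a power series $\sum a_m t^{-m}$ over $\F_p$. We prove that
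the irrationality exponents of these infinitely many numbers can be prescribed
simultaneously and arbitrarily in $[2,+\infty]$. In particular, either of
$\sum a_m2^{-m}$ and $\sum a_m3^{-m}$ can be a Liouville number while the other has
exponent $2$. Their classes $S$, $T$, $U$ in Mahler's classification can likewise be
chosen at will. Furthermore, given a transcendental real number and a transcendental
$p$-adic number, we show that one sequence over $\{0,\ldots,p-1\}$ reproduces all the
exponents $w_n$ and $\lambda_n$ of both.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\ba=(a_m)_{m\ge1}$ be a sequence of $0$'s and $1$'s which is not ultimately
periodic. A problem of Mahler and Mend\`es France \cite{MF} asks for a proof that
\begin{equation}\label{eq:23}
\sum_{m\ge1}\frac{a_m}{2^m}\quad\text{and}\quad\sum_{m\ge1}\frac{a_m}{3^m}
\end{equation}
cannot both be algebraic. Its counterpart for a real and a $p$-adic number with the
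same digits was studied by Adamczewski and Bugeaud \cite{AB06}. As these questions
appear to be out of reach, Bugeaud \cite{Bu12} proposed to compare other properties of
the numbers \eqref{eq:23}. The most basic Diophantine invariant of an irrational real
number $\xi$ is its irrationality exponent $\mu(\xi)$, the least upper bound of the
$\mu$ such that $|\xi-u/q|<q^{-\mu}$ for infinitely many fractions $u/q$.

A long repetition in $\ba$, or a good Pad\'e approximant to $\sum a_mX^m$, yields
rational approximations in all bases at once. Accordingly, in the classical examples
the irrationality exponent does not depend on the base, and it is the same in $\R$ and
in $\Q_p$. This holds for very lacunary sequences \cite{Bu08,BP} and for the
Thue--Morse sequence \cite{Bu11,BY}. Particular sequences of digits for which the
exponent changes with the base, related to a construction of Amou and Bugeaud
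\cite{AmBu}, are discussed in \cite{Bu12}. To our knowledge, the following questions
have remained open.

\begin{problem}\label{pb}
Can exactly one of the numbers \eqref{eq:23} be a Liouville number? More generally,
which relations hold between the irrationality exponents, or between the Mahler
classes, of the real and $p$-adic numbers sharing a sequence of digits?
\end{problem}

We show that there is no relation at all, even when all bases and all primes are
considered together. It is convenient to use the word base in a wide sense.

\begin{definition}\label{def:base}
A base $\fb$ consists of a global field $k$, a completion $K$ of $k$, an element $\pi$
of $k$, and an integer $b\ge2$ (its size) with $|\pi|=1/b$, of one of the following
kinds, where $p$ denotes a prime number:
\begin{itemize}
\item real: $k=\Q$, $K=\R$, $\pi=1/b$, with $b\ge2$ arbitrary;
\item $p$-adic: $k=\Q$, $K=\Q_p$, $\pi=p$, $b=p$;
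\item formal: $k=\F_p(t)$, $K=\F_p((1/t))$, $\pi=1/t$, $b=p$.
\end{itemize}
For a bounded sequence $\ba$ of integers, we set
$\xi_\fb(\ba)=\sum_{m\ge1}a_m\pi^m\in K$.
\end{definition}

Let $\xi$ in $K$ be transcendental over $k$ and let $n\ge1$. Put $\iota=1$ in the
$p$-adic case and $\iota=0$ otherwise. Consider the inequalities
$$
|q_0+q_1\xi+\cdots+q_n\xi^n|\le H(\mathbf q)^{-w-\iota},\qquad
\max_{1\le i\le n}|q_0\xi^i-q_i|\le H(\mathbf q)^{-\lambda-\iota}
$$
in nonzero vectors $\mathbf q$ over $\Z$ (over $\F_p[t]$ in the formal case), where
$H(\mathbf q)=\max_i|q_i|_\infty$. We write $w_n(\xi)$ and $\lambda_n(\xi)$ for the
least upper bounds of the $w$ and $\lambda$ for which the first and the second
inequality, respectively, has infinitely many solutions. Restricting to primitive
vectors does not affect these values. We have $\mu=w_1+1$, which serves as the
definition of $\mu$ when $K\ne\R$, and Dirichlet's principle gives $w_n\ge n$ and
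$\lambda_n\ge1/n$.

In Mahler's classification (see \cite{Bu04}), $\xi$ is an $S$-number if $w_n(\xi)/n$ is
bounded, a $U$-number if some $w_n(\xi)$ is infinite, and a $T$-number otherwise. It
is a $U_m$-number if $m$ is the least index with $w_m(\xi)=+\infty$.

Our results on irrationality exponents are stated in Section~\ref{sec:mu}, and those
on higher degrees in Section~\ref{sec:wn}. The remaining sections contain the proofs.

Unless indicated otherwise, constants implied by $\ll$ and $O(\cdot)$ may depend on the
base under consideration, on the degree $n$, and on the number $g$ of allowed digits.
In Sections~\ref{sec:aux} to~\ref{sec:last} they may also depend on the fixed number
$\theta$.

\section{On the joint spectrum of the irrationality exponents}\label{sec:mu}

The joint spectrum of the functions $\ba\mapsto\mu(\xi_\fb(\ba))$ is as large as it
can be.

\begin{theorem}\label{thm:mu}
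For every base $\fb$, let $\mu_\fb$ be in $[2,+\infty]$. There exists a sequence $\ba$
over $\{0,1\}$ such that, for every base $\fb$, the number $\xi_\fb(\ba)$ is
transcendental and satisfies
$$
\mu(\xi_\fb(\ba))=\mu_\fb .
$$
\end{theorem}

No multiplicative independence is needed: the exponents in the real bases $2$ and $4$
are as unrelated as those in the bases $2$ and $3$. Since the Cantor function maps
$2\sum a_m3^{-m}$ to $\sum a_m2^{-m}$, the case of the numbers \eqref{eq:23} can be
phrased as follows.

\begin{corollary}\label{cor:cantor}
For any $\mu,\mu'$ in $[2,+\infty]$, the middle third Cantor set contains a point of
irrationality exponent $\mu$ whose image under the Cantor function has irrationality
exponent $\mu'$.
\end{corollary}

The choices $(\mu,\mu')=(+\infty,2)$ and $(2,+\infty)$ answer the first question of
Problem~\ref{pb} in both directions.

\section{On the exponents $w_n$, $\lambda_n$ and Mahler's classes}\label{sec:wn}

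The next statement completes the answer to Problem~\ref{pb}.

\begin{theorem}\label{thm:class}
Assign to every base $\fb$ one of the classes $S$, $T$, $U$. There exists a sequence
$\ba$ over $\{0,1\}$ such that every $\xi_\fb(\ba)$ belongs to the class assigned to
$\fb$. For real and $p$-adic bases, any subclass $U_m$ may be assigned in place
of~$U$.
\end{theorem}

Theorems~\ref{thm:mu} and~\ref{thm:class} are deduced from a general result, which
says that a single sequence can imitate a given number in each base. We call an
element of $K$ \emph{sparse} if it can be written as $\sum_{m\ge1}e_m\pi^m$, with
integers $e_m$ such that $|e_1|+\cdots+|e_N|=O(N^{1/100})$.

\begin{theorem}\label{thm:main}
Let $g\ge2$ be an integer. For every base $\fb$, let $\theta_\fb$ be a transcendental
element of the corresponding field $K$. There exists a sequence $\ba$ over
$\{0,\ldots,g-1\}$ such that every $\xi_\fb(\ba)$ is transcendental and
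\begin{equation}\label{eq:main}
w_n(\xi_\fb(\ba))\le w_n(\theta_\fb),\quad
\lambda_n(\xi_\fb(\ba))\le\lambda_n(\theta_\fb),\qquad n\ge1,
\end{equation}
with equality throughout whenever $\fb$ has size at most $g$ or $\theta_\fb$ is sparse.
\end{theorem}

We single out the case of the three bases of size $g=p$.

\begin{corollary}\label{cor:p}
Let $p$ be a prime number, and take any three transcendental elements of $\R$, $\Q_p$,
and $\F_p((1/t))$, respectively. There is a sequence $\ba$ over $\{0,\ldots,p-1\}$ such
that $\sum a_mp^{-m}$, $\sum a_mp^m$, and $\sum a_mt^{-m}$ have, for every $n$, the
same exponents $w_n$ and $\lambda_n$ as these three elements.
\end{corollary}

The sequence in Theorem~\ref{thm:main} is random and is made of long blocks, each
devoted to one base $\fb$. On such a block we use the digits of $\theta_\fb+\beta$,
where $\beta$ is an element of $k$ of small height. The technique of altering an
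expansion on long intervals, and of carrying approximations back to the unaltered
number by a rational translation, is used by Bugeaud and Schleischitz
\cite[Section~7]{BS}. Our main point is the choice of $\beta$ in
Section~\ref{sec:aux}. By switching digits along arithmetic progressions deprived of
one term, we add to $\sum a_mX^m$ a rational function of small degree and a random
multiple of a polynomial which vanishes at $\pi$ for the base $\fb$ only. This
multiple is invisible in the base $\fb$, and it prevents unwanted approximations in
every other base.

Our method does not control Koksma's exponents $w_n^*$, defined in \cite{Bu04}.

\begin{problem}
Does Corollary~\ref{cor:p} remain true for the exponents $w_n^*$?
\end{problem}

\section{Preparatory results}\label{sec:prep}

Fix a base and an integer $n\ge1$. The absolute values $|\cdot|_v$ of $k$ are
normalized as usual, so that the product formula holds, and $v_0$ is the place with
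$k_{v_0}=K$. The height of $\beta$ in $k$ is $h(\beta)=\sum_v\log\max\{1,|\beta|_v\}$.
We have $h(\pi)=\log b$. More generally, if $\beta$ is a polynomial in $\pi$ of degree
at most $D$, whose integer coefficients have absolute values summing to at most
$C\ge1$, then $h(\beta)\le D\log b+\log C$.

We use twisted heights, as in \cite{RT}. Identify $k^{n+1}$ with the space of
polynomials in $Y$ of degree at most $n$. On $k_v^{n+1}$ and its exterior powers,
$\|\cdot\|_v$ is the Euclidean norm if $v$ is real and the maximum norm otherwise. A
\emph{system} is a family $A=(A_v)$ of matrices in $\mathrm{GL}_{n+1}(k_v)$, almost all
of which preserve $\|\cdot\|_v$. For a subspace $W$ of $k^{n+1}$ with basis
$P_1,\ldots,P_r$, set
$$
h_A(W)=\sum_v\log\|A_vP_1\wedge\cdots\wedge A_vP_r\|_v,\qquad
\sigma_r(A)=\min_{\dim W=r}h_A(W),
$$
with $h_A(\{0\})=0$. We write $h(W)$ when every $A_v$ is the identity.

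The number $e^{h_A(W)}$ is the covolume, for the norm $\|A_\infty\cdot\|_\infty$, of
the lattice of the $P$ in $W$ with $\|A_vP\|_v\le1$ at all finite places. We need two
classical facts. Hadamard's inequality, applied at each place in the quotient by
$W\cap W'$, gives
\begin{equation}\label{eq:submod}
h_A(W\cap W')+h_A(W+W')\le h_A(W)+h_A(W').
\end{equation}
Minkowski's second theorem (due to Mahler \cite{Ma41} in the formal case) gives,
uniformly in $A$,
\begin{equation}\label{eq:mink}
\sigma_r(A)=s_r+O(1),\qquad 0\le r\le n+1,
\end{equation}
where $s_r$ is the sum of the logarithms of the first $r$ successive minima. In
particular, $r\mapsto s_r$ is convex.

We also use freely two consequences of the definition. First, $\sigma_r(A)$ is
unchanged if all the $A_v$ are multiplied on the right by one element of
$\mathrm{GL}_{n+1}(k)$. Second, if the entries of $G_v$ and $G_v^{-1}$ have absolute
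value at most $C_v\ge1$, then replacing each $A_v$ by $G_vA_v$ changes $h_A(W)$ by
$O(1+\sum_v\log C_v)$.

Let $U_y$ be the map $P(Y)\mapsto P(Y+y)$. For an integer $N\ge0$, let $D_N$ multiply
the constant coefficient by $\pi^{-N}$ and fix the other ones. For $y$ in $K$, we write
$h_{y,N}$ and $\sigma_r(y,N)$ for the functions attached to the system equal to
$D_NU_y$ at $v_0$ and to the identity elsewhere. Note that $\sigma_{n+1}(y,N)=N\log b$.

\begin{lemma}\label{lem:basic}
The following estimates hold uniformly in $y$, $N$, and $W$.

(i) $0\le\sigma_r(y,N+1)-\sigma_r(y,N)\ll1$.

(ii) $\sigma_r(y+\beta,N)=\sigma_r(y,N)+O(1+h(\beta))$ for $\beta$ in $k$.

(iii) If $|y-y'|\le C|\pi|^N$ with $C\ge2$, then $h_{y',N}(W)=h_{y,N}(W)+O(\log C)$.
\end{lemma}

\begin{proof}
The exterior powers of $D_1$ are diagonal, with entries of absolute value $1$ or $b$,
whence (i). For (ii), multiply the system attached to $(y+\beta,N)$ on the right by
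$U_{-\beta}$. It becomes $D_NU_y$ at $v_0$ and $U_{-\beta}$ elsewhere. For (iii), note
that the entries of $D_NU_{\pm(y'-y)}D_N^{-1}$ are $O(C^n)$.
\end{proof}

\begin{lemma}\label{lem:exp}
If $y$ in $K$ is transcendental, then
$$
\liminf_{N\to\infty}\frac{\sigma_1(y,N)}{N\log b}=\frac1{w_n(y)+1},\qquad
\liminf_{N\to\infty}\frac{\sigma_n(y,N)}{N\log b}=\frac1{\lambda_n(y)+1}.
$$
\end{lemma}

\begin{proof}
If $W$ is the line spanned by $P$, put $\delta(W)=|P(y)|/\|P\|_{v_0}$. If $W$ is the
hyperplane of the $c_0+\cdots+c_nY^n$ with $q_0c_0+\cdots+q_nc_n=0$, put
$\delta(W)=\max_i|q_0y^i-q_i|/\|\mathbf q\|_{v_0}$. The $n$-th exterior power of a
matrix $G$ acts on $\mathbf q$ as $\det G$ times the inverse transpose of $G$. In both
cases we therefore get
\begin{equation}\label{eq:traj}
h_{y,N}(W)=h(W)+\max\{0,N\log b+\log\delta(W)\}+O_y(1).
\end{equation}
Let $\kappa>1$ be $w_n(y)+1$ in the first case and $\lambda_n(y)+1$ in the second. It
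is the upper limit of $-\log\delta(W)/h(W)$ as $h(W)$ tends to infinity. Taking
$N=\lfloor-\log\delta(W)/\log b\rfloor$, we see that the lower limit in the lemma is
at most $1/\kappa$.

Conversely, let $\kappa'>\kappa$. As $\delta$ does not vanish, we have
$-\log\delta(W)\le\kappa'h(W)+O_{y,\kappa'}(1)$ for all $W$. The right hand side of
\eqref{eq:traj} is then at least $(N\log b)/\kappa'-O_{y,\kappa'}(1)$.
\end{proof}

To measure how much better $y'$ can be approximated than $y$ at the scale $N$, we set
$$
\cD_N(y,y')=\max_{0\le r\le n+1}\bigl(\sigma_r(y,N)-\sigma_r(y',N)\bigr).
$$
This is non-negative, and $\cD_N(y,y'')\le\cD_N(y,y')+\cD_N(y',y'')$.

\section{Random perturbations}\label{sec:rand}

The next lemma is a variant, for a finite sequence of scales, of the quantitative
non-divergence estimates of Kleinbock and Margulis \cite{KM} and Kleinbock and Tomanov
\cite{KT}. Formulations involving all the $\sigma_r$ are due to de Saxc\'e \cite{dS}.
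The proof relies on the uniqueness of destabilizing subspaces, as in \cite{Gr}.

Let $V$ be a finite set of places. For $z=(z_v)$ in $\prod_{v\in V}k_v$, let $A(z)$ be
a system whose component at $v\in V$ has entries polynomial in $z_v$, of degree at
most $n$, and whose other components do not depend on $z$. A \emph{box} $B$ is a
product of closed balls, one in each $k_v$ with $v\in V$. We put
$$
h_B(W)=\sup_{z\in B}h_{A(z)}(W),\qquad \sigma_r(B)=\min_{\dim W=r}h_B(W).
$$

\begin{lemma}\label{lem:nondiv}
On a finite probability space, let $B_0\supset B_1\supset\cdots\supset B_J$ be random
boxes containing a random point $z$. Assume that $B_0$ and the radii $\rho_{j,v}>0$ of
all the $B_j$ are deterministic. Let $L,\tau\ge1$ and $\eta_0,\ldots,\eta_{J-1}$ be
such that, for $j<J$ and $v\in V$:

(a) $\rho_{j+1,v}\ge e^{-L}\rho_{j,v}$;

(b) conditionally on $B_j$, every closed ball of radius $e^{-\tau}\rho_{j,v}$ contains
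$z_v$ with probability at most $\eta_j$.

\noindent Then, for every fixed $z^0$ in $B_0$, we have
$$
\E\,\max_r\bigl(\sigma_r(A(z^0))-\sigma_r(B_J)\bigr)\ll
L\Bigl(1+\sum_{j<J}\eta_j\Bigr)+J\tau ,
$$
with a constant depending only on $k$, $V$, and $n$.
\end{lemma}

\begin{proof}
We have $h_{A(z)}(W)=c_W+\sum_{v\in V}\log\|f_{W,v}(z_v)\|_v$, where $f_{W,v}$ is a
vector of polynomials of degree at most $d=n(n+1)$. Consider such a vector $f$ on a
ball of radius $\rho$, and let $0<\kappa\le1$. By Lagrange interpolation, the set of
points of the ball where
\begin{equation}\label{eq:small}
\|f\|_v<\frac{(\kappa/2)^d}{d+1}\,\sup\|f\|_v
\end{equation}
does not contain $d+1$ points at mutual distances greater than $\kappa\rho$. Hence it
is covered by $d$ balls of radius $\kappa\rho$.

For some $\kappa_0\gg1$, every ball of radius $\rho$ contains $2d+1$ points at mutual
distances greater than $\kappa_0\rho$. This has two consequences. First, in any box
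$B$ there is a point at which the heights of $W\cap W'$ and $W+W'$ are both within
$O(1)$ of their suprema. Thus \eqref{eq:submod} gives
\begin{equation}\label{eq:submodB}
h_B(W\cap W')+h_B(W+W')\le h_B(W)+h_B(W')+O(1).
\end{equation}
Second, by (a), if $\Gamma$ is a sufficiently large constant multiple of $L$, then
\begin{equation}\label{eq:step}
0\le h_{B_j}(W)-h_{B_{j+1}}(W)\le\Gamma/2\quad\text{for all $W$ and $j<J$.}
\end{equation}

Let $(s_r)$ be the convex sequence attached to $A(z^0)$ by \eqref{eq:mink}. For $W$ of
dimension $r$, set
$$
\Phi_j(W)=h_{B_j}(W)-s_r+\Gamma r(n+1-r),\qquad \Psi_j=\min_W\Phi_j(W).
$$
Since $z^0$ is in $B_0$, we have $\Psi_0\ge-O(1)$. If $W\ne W'$ have the same
dimension, then \eqref{eq:submodB} and the convexity of $(s_r)$ yield
$$
2\Psi_j\le\Phi_j(W\cap W')+\Phi_j(W+W')\le\Phi_j(W)+\Phi_j(W')-2\Gamma+O(1).
$$
For $\Gamma$ large, the set $\mathcal W_j$ of the $W$ with
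$\Phi_j(W)\le\Psi_j+\Gamma/2$ thus has at most one element of each dimension. This set
is determined by $B_j$.

Let $W$ minimize $\Phi_{j+1}$. By \eqref{eq:step},
$\Phi_j(W)\le\Psi_{j+1}+\Gamma/2\le\Psi_j+\Gamma/2$, so $W$ is in $\mathcal W_j$.
Moreover,
$$
\Psi_j-\Psi_{j+1}\le h_{B_j}(W)-h_{B_{j+1}}(W)
\le\min\bigl\{\Gamma/2,\ h_{B_j}(W)-h_{A(z)}(W)\bigr\}.
$$
Apply \eqref{eq:small} with $\kappa=e^{-\tau}$ to all the elements of $\mathcal W_j$.
By (b), the last difference is $O(\tau)$ outside an event of probability $O(\eta_j)$.
Therefore $\E(\Psi_j-\Psi_{j+1})\ll\tau+L\eta_j$. We sum over $j$ and conclude by
noting that $\sigma_r(B_J)\ge s_r+\Psi_J-O(\Gamma)$ for every $r$.
\end{proof}

For the rest of the paper, we set
$$
\nu_i=i^{100},
$$
and $x_2,x_3,\ldots$ are independent random variables, $x_i$ being uniformly
distributed on the $i$ odd integers of the interval $(\nu_i,\nu_i+2i]$. We apply
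Lemma~\ref{lem:nondiv} twice. The first application concerns a random tail.

\begin{lemma}\label{lem:tail}
Let $i_0\le I$ be sufficiently large and put $N=\nu_I$. Let $e_1,\ldots,e_N$ be random
integers with $|e_m|\le g+m$, deterministic for $m\le\nu_{i_0}$. Assume that, for
$i_0\le i<I$,
$$
\sum_{\nu_i<m\le\nu_{i+1}}e_mX^m=\Delta_i(X)X^{x_i}+G_i(X).
$$
Here $G_i$ depends only on $x_{i_0},\ldots,x_{i-1}$, and $\Delta_i$ is a deterministic
integer polynomial of degree at most $1$, with coefficients in $[-i,i]$, such that
$\Delta_i(\pi)\ne0$. Put $y_i=\sum_{m\le\nu_i}e_m\pi^m$. Then every fixed $y$ in $K$
with $|y-y_{i_0}|\le|\pi|^{\nu_{i_0}-i_0^2}$ satisfies
$$
\E\,\cD_N(y,y_I)\ll I^{99}\log I .
$$
\end{lemma}

\begin{proof}
Take $V=\{v_0\}$, the system attached to $(z,N)$, and the random point $y_I$. For
$i_0\le i\le I$, let $B_i$ be the ball of center $y_i$ and radius $|\pi|^{\nu_i-i^2}$.
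Since $|y_l-y_i|\ll\nu_i|\pi|^{\nu_i}$ for $l\ge i$, these balls are nested.

We have $|\Delta_i(\pi)|\gg1/i$. Indeed, $|\Delta_i(\pi)|\ge1/b$ in the real and formal
cases, and $\Delta_i(\pi)$ is a nonzero integer of size $O(i)$ in the $p$-adic case.
The ball $B_i$ is determined by $x_{i_0},\ldots,x_{i-1}$. Fix these variables. Two
outcomes with distinct values $x,x'$ of $x_i$ give values of $y_I$ which differ by
$$
\Delta_i(\pi)(\pi^x-\pi^{x'})+O(\nu_{i+1}|\pi|^{\nu_{i+1}}),
$$
a quantity of absolute value $\gg|\pi|^{\nu_i+2i}/i$. So a ball of radius
$|\pi|^{\nu_i+i^2}$ contains $y_I$ with conditional probability at most $1/i$.

We can thus apply Lemma~\ref{lem:nondiv} with $z^0=y$, $L\ll I^{99}$,
$\tau=2I^2\log b$, and $\eta_i=1/i$. Finally, $\sigma_r(B_I)\le\sigma_r(y_I,N)+O(I^2)$
by Lemma~\ref{lem:basic}~(iii).
\end{proof}

The second application shows that a random change of the first digits of a number
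costs much less than Lemma~\ref{lem:basic}~(ii) would allow. Here we work at the
places where $\pi$ is large.

\begin{lemma}\label{lem:head}
Let $i_0\le I$ be sufficiently large and put $z=\sum_{i_0\le i<I}\pi^{x_i}$. Uniformly
in $y\in K$ and $N\ge0$, we have
$$
\E\,\cD_N(y,y-z)\ll I^{99}\log I+\nu_{i_0}.
$$
\end{lemma}

\begin{proof}
Let $V$ be the set of places with $|\pi|_v>1$. It consists of the primes dividing $b$
in the real case, of the real place in the $p$-adic case, and of the place $t=0$ in
the formal case. We have $2\le|\pi|_v\le b$ for $v$ in $V$. Let $A((z_v))$ be $D_NU_y$
at $v_0$, $U_{z_v}$ at $v\in V$, and the identity at the remaining places. These are
non-archimedean, and $z$ is integral at each of them. Multiplying the system attached
to $(y-z,N)$ on the right by $U_z$, we get
$$
\sigma_r(y-z,N)=\sigma_r(A(z)),\qquad\sigma_r(y,N)=\sigma_r(A(0)).
$$

For $i=I,I-1,\ldots,i_0$, let $B^{(i)}$ be the box of center
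$\sum_{i\le l<I}\pi^{x_l}$ and radii $|\pi|_v^{\nu_{i-1}+i^2}$. In this order the
boxes are nested. The first is centered at $0$ and the last at $z$.

Let $i>i_0$ and fix $x_i,\ldots,x_{I-1}$. Outcomes with distinct values $x,x'$ of
$x_{i-1}$ give values of $z$ which differ, in $k_v$, by
$\pi^x-\pi^{x'}+O(|\pi|_v^{\nu_{i-2}+2i})$. This has absolute value
$\gg|\pi|_v^{\nu_{i-1}}$. Hence a ball of radius $|\pi|_v^{\nu_{i-1}-i^2}$ contains
$z$ with conditional probability at most $1/(i-1)$.

Lemma~\ref{lem:nondiv} applies with $z^0=0$, $L\ll I^{99}$, $\tau=2I^2\log b$, and
$\sum\eta_j\ll\log I$. The radii of the last box are at most $b^{\nu_{i_0}}$, and
$U_{z'}=U_{z'-z}U_z$. Therefore $\sigma_r(B^{(i_0)})\le\sigma_r(A(z))+O(\nu_{i_0})$,
and the lemma follows.
\end{proof}

\section{An auxiliary construction}\label{sec:aux}

To a base $\fb$ we attach the integer polynomial
$$
\Delta_\fb(X)=1-bX,\qquad p-X,\qquad\text{or}\qquad p-pX,
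$$
according as $\fb$ is real, $p$-adic, or formal. It vanishes at the element $\pi$ of
$\fb$, and at the element $\pi$ of no other base.

\begin{proposition}\label{prop:block}
Let $\fb$ be a base and $\theta$ be in $K$. Assume that $b\le g$ or that $\theta$ is
sparse. Let $I_0\ge2$ be even, let $I\ge I_0^2$ be even and sufficiently large, and put
$$
I'=\lceil I^{9/10}\rceil,\qquad F=\nu_{I_0},\qquad E=\nu_I .
$$
There are digits $a_m$ in $\{0,\ldots,g-1\}$, for $F<m\le E$, depending only on
$x_{I_0},\ldots,x_{I-1}$, such that, modulo $X^{E+1}$ in $\Z[[X]]$,
\begin{equation}\label{eq:block}
\sum_{F<m\le E}a_mX^m\equiv C(X)+R(X)-\sum_{I_0\le i<I'}X^{x_i}
+\Delta_\fb(X)\sum_{I'\le i<I}X^{x_i},
\end{equation}
where $C$ and $R$ have the following properties.

(i) $C(X)=\sum_{F<m\le E}c_mX^m$ is deterministic, with $c_m$ in $\{0,\ldots,g-1\}$.
There is $\beta$ in $k$ such that $h(\beta)\ll E^{3/4}$ and
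$|C(\pi)-\theta-\beta|\ll E|\pi|^E$, with constants depending only on $\fb$ and
$\theta$.

(ii) $R(X)$ depends only on $x_{I'},\ldots,x_{I-1}$. It is a finite sum of series
$\pm X^u/(1-X^{2\ell})$ with $F<u\le3\ell$, and the sum of the $\ell$ over all its
terms is at most $E^{3/4}$.
\end{proposition}

\begin{proof}
Let $\omega_m$ be $1$ for odd $m$ and $0$ for even $m$. For $F<x\le E$ and $\ell>F$,
consider the punctured progression
$$
Z(x,\ell)=\{m:\ F<m\le E,\ m\equiv x\bmod2\ell,\ m\ne x\}.
$$
Suppose that a word agrees with $\omega$ on $Z(x,\ell)$. We \emph{switch} it along
this set by exchanging $0$ and $1$ there. Modulo $X^{E+1}$, this adds
\begin{equation}\label{eq:switch}
(-1)^x\frac{X^u}{1-X^{2\ell}}+(-1)^{x+1}X^x
\end{equation}
to its generating polynomial, where $u$ is the least integer greater than $F$ and
congruent to $x$ modulo $2\ell$. We call $(-1)^{x+1}X^x$ an \emph{elementary monomial}.
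For odd $x$, the polynomial $\Delta_\fb(X)X^x$ is a sum of at most $2b$ elementary
monomials.

If $b>g$, then $\theta=\sum e_m\pi^m$ is sparse, and we set
$$
\Theta(X)=\sum_{\substack{F<x<E\\ x\ \mathrm{odd}}}
\bigl(e_x+e_{x+1}X+(|e_x|+|e_{x+1}|)\Delta_\fb(X)\bigr)X^x .
$$
This is a sum of $O(E^{1/100})$ elementary monomials. As $F$ and $E$ are even, we have
$\Theta(\pi)=\sum_{F<m\le E}e_m\pi^m$. If $b\le g$, we set $\Theta=0$.

\smallskip
\noindent\underline{Choice of the progressions.}
List, with repetitions, the elementary monomials of $\Theta$ and those of
$\Delta_\fb(X)X^x$, where $x$ runs through all possible values of
$x_{I'},\ldots,x_{I-1}$. The list has $O(I^2)=O(E^{1/50})$ entries. To each entry
$\pm X^x$ in turn we attach a prime $\ell$ in $(E^{2/3},2E^{2/3}]$, in such a way that
$Z(x,\ell)$ avoids the progressions chosen earlier and all possible values of
$x_{I_0},\ldots,x_{I'-1}$.

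This can be done. The set to be avoided has $O(E^{1/3+1/50})$ elements. Each of its
elements $m\ne x$ excludes at most one prime, because $0<|m-x|\le E$, while there are
$\gg E^{2/3}/\log E$ primes available. The sum of the chosen primes is
$O(E^{2/3+1/50})$, hence at most $E^{3/4}$.

Let $Z$ be the union of all these progressions and of the possible values of
$x_{I_0},\ldots,x_{I'-1}$. It is a deterministic set of $O(E^{1/3+1/50})$ elements. We
now construct a word $(c_m)$ which satisfies (i) and agrees with $\omega$ on $Z$.

\smallskip
\noindent\underline{Case 1}: $b>g$.
Switch $(\omega_m)_{F<m\le E}$ along the progressions attached to the entries of
$\Theta$, and remove these progressions from $Z$, as they will not be used again. The
resulting word agrees with $\omega$ on what is left of $Z$. By \eqref{eq:switch},
$$
C(X)\equiv\frac{X^{F+1}}{1-X^2}+R_\theta(X)+\Theta(X)\pmod{X^{E+1}},
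$$
where $R_\theta$ is a deterministic sum of the shape described in (ii). Since
$F\le E^{1/2}$, property (i) holds with
$\beta=\pi^{F+1}/(1-\pi^2)+R_\theta(\pi)-\sum_{m\le F}e_m\pi^m$.

\smallskip
\noindent\underline{Case 2}: $b\le g$.
After subtracting a fixed element of $k$, we may write $\theta=\sum_{m\ge1}d_m\pi^m$
with $0\le d_m<b$. Let $Z^+$ be the set of integers at distance at most $1$ from $Z$.
Its elements have $O(E^{2/3+1/25})$ differences, and $2/3+1/25<3/4$. As above, there
is therefore a prime $\ell'$ in $(E^{3/4},2E^{3/4}]$ modulo which they are pairwise
distinct. A sequence $(d'_m)_{m\ge1}$ over $\{0,\ldots,b-1\}$ of period $\ell'$ can
thus be prescribed freely on $Z^+$. We take it to be $0$ on the other residue classes.

Split $Z^+$ into maximal intervals, and note that their endpoints are not in $Z$. On
each interval, choose $d'$ so that the sum of the blocks of $d$ and $d'$ has the digit
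$\omega_m$ at every $m$ in $Z$ and the digit $0$ elsewhere. This sum is computed by the
addition rule of $K$, with no incoming carry and with the outgoing carry discarded.

Put $\beta'=\sum d'_m\pi^m$, an element of $k$ of height $O(\ell')$. Let $(c_m)$ be the
sequence of digits of $\theta+\beta'$ (of its fractional part in the real case). In
this full addition, the carry entering one of our intervals is $0$ or $1$. It arrives
at an endpoint, where the digit $0$ absorbs it. Hence $c_m=\omega_m$ on $Z$.
Discarding the integer part and the first $F$ digits changes $\theta+\beta'$ by an
element of height $O(F)$, so (i) holds.

\smallskip
\noindent\underline{Conclusion.}
In both cases we obtain $(a_m)$ from $(c_m)$ as follows. For $I_0\le i<I'$, replace
the digit $1$ at the odd position $x_i$ by $0$. For $I'\le i<I$, switch along the
progressions attached to the entries of $\Delta_\fb(X)X^{x_i}$. These operations
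concern disjoint subsets of $Z$, and \eqref{eq:switch} gives \eqref{eq:block} and (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the triples $(\fb,n,r)$ such that $\fb$ has size at most $g$ or $\theta_\fb$
is sparse, $n\ge1$, and $r\in\{1,n\}$. Let $(\fb_j,n_j,r_j)_{j\ge1}$ be a sequence in
which each of them occurs infinitely often.

Put $I_0=2$ and $a_m=0$ for $m\le\nu_2$. We choose even integers $I_j\ge I_{j-1}^2$
inductively, and write $I'_j=\lceil I_j^{9/10}\rceil$ and $E_j=\nu_{I_j}$. We require
that Proposition~\ref{prop:block} apply to $\fb_j$, $\theta_{\fb_j}$, $I_{j-1}$,
$I_j$, that $I'_j$ exceed the size of $\fb_j$, and that, in the base $\fb_j$ and in
degree $n_j$,
\begin{equation}\label{eq:good}
\frac{\sigma_{r_j}(\theta_{\fb_j},E_j)}{E_j}\le
\liminf_{N\to\infty}\frac{\sigma_{r_j}(\theta_{\fb_j},N)}{N}+\frac1j .
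\end{equation}
This is possible since, by Lemma~\ref{lem:basic}~(i), the lower limit is unchanged
when $N$ is restricted to the $\nu_I$ with $I$ even. Proposition~\ref{prop:block}
defines $a_m$ for $E_{j-1}<m\le E_j$, together with $C_j$, $R_j$, and $\beta_j$.

We show that $\ba$ almost surely has the required properties. There are countably many
bases and degrees, so we may fix $\fb$ and $n$. Write $\theta=\theta_\fb$ and
$\xi=\xi_\fb(\ba)$.

For $I_{j-1}\le i<I'_j$, the number $\xi$ depends on $x_i$ only through the term
$-\pi^{x_i}$. It thus takes any given value with probability at most $1/i$. Since $i$
can be arbitrarily large, $\xi$ is almost surely transcendental.

The main step is the estimate
\begin{equation}\label{eq:claim}
\E\,\cD_N(\theta,\xi)\ll I^{99}\log I,\qquad N=\nu_I,
\end{equation}
for every large integer $I$. Define $j$ by $I'_j\le I<I'_{j+1}$, and write
$F=E_{j-1}$ and $E=E_j$. Then $N\ge E^{9/10}$, so that
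\begin{equation}\label{eq:sizes}
F\le E^{3/4}\le N^{5/6}\le I^{99},\qquad h(R_j(\pi))\ll E^{3/4}.
\end{equation}
We condition on the $x_i$ with $i<I_{j-1}$ or $i\ge I'_{j+1}$. This fixes
$a_1,\ldots,a_F$ and $R_{j+1}$. Our bounds will be uniform in these variables.

\smallskip
\noindent\underline{Case 1}: $\fb\ne\fb_j$.
Define integers $e_m$ by $\sum e_mX^m=\sum a_mX^m-R_j(X)$. We check the hypotheses of
Lemma~\ref{lem:tail} with $i_0=I_{j-1}$. For $m\le F$ we have $e_m=a_m$. In view of
\eqref{eq:block}, we take $\Delta_i=\Delta_{\fb_j}$ if $I'_j\le i<I_j$, and
$\Delta_i=-1$ for the other $i<I$. Since $\fb\ne\fb_j$, no $\Delta_i$ vanishes at
$\pi$.

For $i<I_j$, the polynomial $G_i$ is a segment of $C_j$. For $i\ge I_j$, it is a
segment of $C_{j+1}+R_{j+1}-R_j$, and $R_j$ depends only on the $x_l$ with $l<I_j$.
The coefficients of $R_j$ are at most $E^{3/4}$ in absolute value. Together with
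\eqref{eq:block}, this gives $|e_m|\le g+m$ for all $m$.

Let $\theta^*$ be the expansion of $\theta$ in powers of $\pi$, truncated after the
term in $\pi^F$, and put $y=\theta-\theta^*+\sum_{m\le F}a_m\pi^m$. Then $y-\theta$ is
an element of $k$ of height $O(F)$, and $|y-y_{i_0}|\le|\pi|^F$. At the other end,
$\xi=y_I+R_j(\pi)+O(N|\pi|^N)$. Lemmas~\ref{lem:basic} and~\ref{lem:tail} give
$$
\cD_N(\theta,y)\ll F,\qquad\E\,\cD_N(y,y_I)\ll I^{99}\log I,\qquad
\cD_N(y_I,\xi)\ll E^{3/4}+\log N .
$$
With \eqref{eq:sizes}, we obtain \eqref{eq:claim}.

\smallskip
\noindent\underline{Case 2}: $\fb=\fb_j$.
Set
$$
\theta'=\theta+\beta_j+R_j(\pi)+\sum_{m\le F}a_m\pi^m,\qquad
y=\theta'-\sum_{I_{j-1}\le i<I'_j}\pi^{x_i}.
$$
As $\Delta_\fb(\pi)=0$, Proposition~\ref{prop:block} shows that
\begin{equation}\label{eq:close}
\sum_{m\le E}a_m\pi^m=y+O(E|\pi|^E).
\end{equation}
By Lemma~\ref{lem:basic}~(ii), we have $\cD_N(\theta,\theta')\ll E^{3/4}$. The number
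$\theta'$ does not depend on the $x_i$ with $I_{j-1}\le i<I'_j$. Hence
Lemma~\ref{lem:head} gives $\E\,\cD_N(\theta',y)\ll I^{99}\log I+F$.

It remains to bound $\cD_N(y,\xi)$. If $I\le I_j$, then $|\xi-y|\ll N|\pi|^N$ by
\eqref{eq:close}, so $\cD_N(y,\xi)\ll\log N$. If $I>I_j$, we also condition on all the
$x_i$ with $i<I_j$. We apply Lemma~\ref{lem:tail} with $i_0=I_j$, $e_m=a_m$, and
$\Delta_i=-1$, the point $y$ being admissible by \eqref{eq:close}. Since
$|\xi-y_I|\ll|\pi|^N$, we get $\E\,\cD_N(y,\xi)\ll I^{99}\log I$. This completes the
proof of \eqref{eq:claim}.

\smallskip
Take $I=l^2$ in \eqref{eq:claim}. The expectation of $\cD_N(\theta,\xi)/N$ is then
$O(l^{-2}\log l)$, which is summable. So $\cD_N(\theta,\xi)=o(N)$ almost surely along
$N=l^{200}$, and hence along all integers, by Lemma~\ref{lem:basic}~(i). Consequently,
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\frac{\sigma_r(\xi,N)}N\ge
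\liminf_{N\to\infty}\frac{\sigma_r(\theta,N)}N,\qquad r\in\{1,n\},
\end{equation}
and Lemma~\ref{lem:exp} gives \eqref{eq:main}.

Finally, assume that $b\le g$ or that $\theta$ is sparse. Let $j$ be one of the
infinitely many indices with $(\fb_j,n_j,r_j)=(\fb,n,r)$. With the notation of Case~2,
$y-\theta$ is an element of $k$ of height $O(E_j^{9/10})$. By \eqref{eq:close} and
Lemma~\ref{lem:basic},
$$
\sigma_r(\xi,E_j)=\sigma_r(\theta,E_j)+O(E_j^{9/10}).
$$
Together with \eqref{eq:good}, this shows that equality holds in \eqref{eq:liminf},
and thus in \eqref{eq:main}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:mu} and Theorem~\ref{thm:class}}\label{sec:last}

It remains to exhibit suitable sparse numbers in a given base. We write
$\varphi_n(y,N)$ for $\sigma_1(y,N)/\log b$, computed in degree $n$.

The exponent of the lacunary series used below is known in the real and $p$-adic cases
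\cite{Bu08,BP}. We include an argument valid in every base. It is a form of the
folding of continued fractions \cite{Sh}.

\begin{lemma}\label{lem:lac}
For every $\mu$ in $[2,+\infty]$, there is a sparse transcendental $\theta$ in $K$ with
$\mu(\theta)=\mu$.
\end{lemma}

\begin{proof}
There are uncountably many sequences of positive integers with $m_{j+1}\ge2m_j$ and
$m_{j+1}/m_j\to\mu$. Choose one for which the sparse number $\theta=\sum_j\pi^{m_j}$ is
transcendental. Let $n=1$, and put
$$
m=m_{j+1},\qquad\alpha=\pi^{m_1}+\cdots+\pi^{m_j},\qquad\alpha_\pm=\alpha\pm\pi^m .
$$
Define $\gamma$ in $\mathrm{SL}_2(k)$ by $\gamma(1)=\pi^{-m}(Y-\alpha_-)$ and
$\gamma(Y-\alpha_+)=-\pi^m$. Then $\gamma(Y)=\pi^{-m}(\alpha_+Y-\alpha^2)$. As
$m\ge2m_j$, the entries of $\gamma$ are polynomials in $1/\pi$ with integer
coefficients in $[-2,2]$. They are therefore bounded at the places $v\ne v_0$, and
integral at the non-archimedean ones. At $v_0$, for $P=c_0+c_1(Y-\alpha_+)$ and
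$m\le N\le2m$, we have
$$
D_NU_{\alpha_+}P=(\pi^{-N}c_0,c_1),\qquad
D_{2m-N}U_{\alpha_-}\gamma P=\pi^{N-m}(-c_1,\pi^{-N}c_0).
$$
Since $|\theta-\alpha_+|\ll|\pi|^{2m}$ and $|\theta-\alpha_-|\ll|\pi|^m$, we deduce that
\begin{equation}\label{eq:fold}
\varphi_1(\theta,N)=\varphi_1(\theta,2m-N)+N-m+O(1),\qquad m\le N\le2m .
\end{equation}
In particular $\varphi_1(\theta,2m)=m+O(1)$. By monotonicity, and by considering the
polynomial $Y-\alpha_+$, we get
\begin{equation}\label{eq:flat}
\varphi_1(\theta,N)=m+O(1),\qquad2m\le N\le m_{j+2}.
\end{equation}
The choice $N=m_{j+2}$ and Lemma~\ref{lem:exp} give $\mu(\theta)\ge\mu$.

Now let $\mu$ be finite and $0<c<1/\mu$, and put $\psi(N)=\varphi_1(\theta,N)-cN$. This
function is bounded from below on the ranges \eqref{eq:flat}. As $c<1/2$, it satisfies
$\psi(N)\ge\psi(2m-N)-O(1)$ on the ranges \eqref{eq:fold}. By induction on $j$, we get
$\psi(N)\ge-O_c(\log N)$, whence $\mu(\theta)\le1/c$. Letting $c$ tend to $1/\mu$
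finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Apply Theorem~\ref{thm:main} with $g=2$, taking for $\theta_\fb$ the number given by
Lemma~\ref{lem:lac} for $\mu=\mu_\fb$.
\end{proof}

\begin{lemma}\label{lem:T}
In every base there is a sparse $T$-number. In every real or $p$-adic base there is a
sparse $U_m$-number, for each $m\ge2$.
\end{lemma}

\begin{proof}
In the formal case, Ooto \cite[Theorem~2.1]{Oo} proved that
$\sum_{j\ge0}\sum_{i\ge1}t^{-p^{2^ji}}$ is a $T$-number, and this series is sparse.
Assume now that $k=\Q$. We use Hermite--Pad\'e approximants to binomial functions,
which go back to Mahler \cite{Ma31}.

For $q\ge2$, the series $f_q(X)=(1+q^2X)^{1/q}-1$ lies in $X\Z[[X]]$. Let $n<q$ and
$d\ge1$. The series $X^if_q^l$, with $0\le i<d$ and $0\le l\le n$, span the same space
as the $(1+q^2X)^{i+l/q}$. The latter have distinct exponents, so by Vandermonde they
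form a basis modulo $X^{(n+1)d}$. Hence, for $0\le l\le n$, there is $Q_l$ in
$\Q[X,Y]$, of degree at most $n$ in $Y$, such that
$$
\deg_X(Q_l-X^dY^l)<d,\qquad Q_l(X,f_q(X))\equiv0\pmod{X^{(n+1)d}} .
$$
The determinant of $Q_0,\ldots,Q_n$ in the basis $1,Y,\ldots,Y^n$ is monic in $X$.

For $M$ large, the polynomials $Q_l(\pi^M,Y)$ are thus linearly independent. For the
system attached to $(f_q(\pi^M),(n+1)dM)$, each of them spans a line of height at most
$dM\log b+O_{q,d}(1)$. This bounds the logarithms of all the successive minima, whose
sum is $(n+1)dM\log b+O(1)$. It follows that
$\varphi_n(f_q(\pi^M),(n+1)dM)\ge dM-O_{q,d}(1)$. By monotonicity, if $M$ is large in
terms of $q$ and of an integer $L$, then
\begin{equation}\label{eq:pade}
\varphi_n(f_q(\pi^M),N)\ge\frac N{n+1}-2M,\qquad n<q,\quad0\le N\le LM .
\end{equation}

Choose integers $q_j,L_j\ge2$, both tending to infinity along the odd $j$. Along the
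even $j$, we require one of the following:
\begin{itemize}
\item[(T)] $L_j=q_j^3$, and $q_j$ takes every value $q\ge2$ infinitely often;
\item[(U)] $q_j=m$, and $L_j$ tends to infinity.
\end{itemize}
Put $M_1=2$ and $M_{j+1}=2L_jM_j$. Let $F_j$ be the Taylor polynomial of $f_{q_j}$ of
degree less than $2L_j$, and set
$$
\theta=\sum_{j\ge1}F_j(\pi^{M_j}),\qquad\alpha_j=\sum_{i<j}F_i(\pi^{M_i}).
$$
Since $M_j\ge2^j$, we can let $\max_{i\le j}(q_i+L_i)$ grow so slowly that three
conditions hold for large $j$: the estimate \eqref{eq:pade} is valid for
$(q_j,L_j,M_j)$; the absolute values of the coefficients of $F_j$ sum to at most $j$;
and $|f_{q_j}(\pi^{M_j})-F_j(\pi^{M_j})|\le|\pi|^{L_jM_j}$. Then $\theta$ is sparse,
$h(\alpha_j)\ll M_j$, and
\begin{equation}\label{eq:theta}
\theta=\alpha_j+f_{q_j}(\pi^{M_j})+O(|\pi|^{L_jM_j}).
\end{equation}

Fix $n$. By \eqref{eq:pade}, \eqref{eq:theta}, and Lemma~\ref{lem:basic}, there is a
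constant $c$ such that, for large $j$,
\begin{equation}\label{eq:ranges}
\varphi_n(\theta,N)\ge\frac N{2n+2}\quad\text{if $q_j>n$ and $cM_j\le N\le L_jM_j$.}
\end{equation}
The odd $j$ show that $\varphi_n(\theta,\cdot)$ is unbounded for every $n$, so $\theta$
is transcendental.

Let $n$ be arbitrary in case (T), and $n<m$ in case (U). The large $j$ with $q_j\le n$
or $L_j\le c$ are even, and $L_j$ is bounded along them. Hence the gaps between the
ranges in \eqref{eq:ranges} have bounded ratio. By monotonicity
$\varphi_n(\theta,N)\gg N$ for large $N$, that is, $w_n(\theta)$ is finite.

On the other hand, fix $q$ and let $j$ tend to infinity through even indices with
$q_j=q$. The polynomial $(Y-\alpha_j+1)^q-1-q^2\pi^{M_j}$ vanishes at
$\alpha_j+f_q(\pi^{M_j})$. Its coefficients are polynomials in $\pi$ of degree at most
$qM_j$, with integer coefficients whose absolute values sum to $O_q(j^{2q})$. By
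\eqref{eq:theta}, we get $\varphi_q(\theta,L_jM_j)\le(q+o(1))M_j$. Thus
$w_q(\theta)\ge q^2-1$ for every $q\ge2$ in case (T), and $w_m(\theta)=+\infty$ in
case (U).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If the class assigned to $\fb$ is not $S$, let $\theta_\fb$ be a sparse number in that
class. It is provided by Lemma~\ref{lem:T}, or by Lemma~\ref{lem:lac} with
$\mu=+\infty$. If the class is $S$, let $\theta_\fb$ be any $S$-number; almost all
elements of $K$ are $S$-numbers \cite{Sp}.

Apply Theorem~\ref{thm:main} with $g=2$. In the first case, $\xi_\fb(\ba)$ and
$\theta_\fb$ have the same exponents $w_n$. In the second, \eqref{eq:main} shows that
the transcendental number $\xi_\fb(\ba)$ is an $S$-number.
\end{proof}

\end{document}
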